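\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\hh}{\tilde h}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}
\title{Power-law fluctuations of the domino shuffling height process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Domino shuffling is a basic growth model of the anisotropic KPZ class, whose height fluctuations are expected to be logarithmic. We show that this can fail when the hydrodynamic limit has shocks. For explicit deterministic tilings of the plane, the height at time $T$, at a point where four shocks meet, has standard deviation at least $T^{1/6-\vep}$. The bound holds on average over a short interval of edge weights next to any given weight, and along a sequence of times for a dense $G_\delta$ set of weights. For every weight, including the uniform one, the height fails to be sub-Gaussian on the scale $T^{1/6-\vep}$.

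This answers in the negative, for domino shuffling, a question of Toninelli. The proof traps a liquid droplet between frozen shocks and controls its height for a time close to the cube of its size. The same estimates show that fluctuations around classical solutions are subpolynomial.
\end{abstract}
\tableofcontents

\section{Introduction}

A domino tiling of the plane is encoded by its height function, so a random evolution of tilings is a model of a growing surface. The best known such evolution is the domino shuffling of Elkies, Kuperberg, Larsen and Propp (\cite{EKLP,Pr}). In its simplest form it has one parameter $q\in(0,1)$, and $q=1/2$ corresponds to uniform weights. Zhang (\cite{Zh}) proved that, from any initial profile, the rescaled height converges to the viscosity solution of
\begin{equation}\label{pde}
u_t=v_q(\nabla u),\qquad v_q(p)=\frac1\pi\arccos\bigl((1-q)\cos\pi p_1-q\cos\pi p_2\bigr),
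\end{equation}
in the normalization of Section~\ref{sec:setup}. The Hessian of $v_q$ has negative determinant. This places the model in the anisotropic KPZ (AKPZ) class, for which Wolf (\cite{Wo}) predicted that the height variance grows only logarithmically in time.

The prediction has been confirmed for several models. Borodin and Ferrari (\cite{BF}) did so for a lozenge dynamics started from a packed configuration, and Toninelli (\cite{To17}) for the same dynamics in its stationary states. Chhita and Toninelli (\cite{CT19,CT21}) treated stationary domino shuffling with periodic weights. None of these situations has shocks. After Legras and Toninelli (\cite{LeT}) obtained a hydrodynamic limit with shocks for the lozenge dynamics, Toninelli asked whether the fluctuations remain $O(\sqrt{\log t})$ at the shocks (\cite[Open problem 2.7]{To18}).

We show that for domino shuffling they can be polynomially large. For every $\alpha<1/6$, Theorem~\ref{thm:main} gives deterministic initial conditions for which the standard deviation at time $T$ is at least $T^\alpha$. Thus \emph{the AKPZ property does not imply logarithmic fluctuations from all initial conditions}. We prove this on average over $q$ in a short interval, and for a dense $G_\delta$ set of $q$. For an individual value such as $q=1/2$ we prove only the weaker statement that the tails are not sub-Gaussian on the scale $T^\alpha$.

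The mechanism is as follows. Shocks between suitable frozen states evolve with no randomness at all, and four of them can enclose a rectangular droplet of side $m$. Since $v_q$ has a saddle at slope zero, the surface in the droplet can have a flat plateau at any height in a range of order $m$, and the hydrodynamic equation does not pull it back. The maximal current phase of one-dimensional driven systems (\cite{Kr}) is insensitive to its boundary in a similar way. Changing $q$ by $\delta$ therefore moves the plateau by order $\delta T$. But only $O(m^2T)$ coins are involved, so the standard deviation must be of order at least $\sqrt T/m$.

This is useful only when $T\gg m^2$, whereas the hydrodynamic limit describes the droplet for times of order $m$. Most of the paper is devoted to reaching $T=m^{3-\vep}$. The key estimate says that a shallow dip of radius $r$ in an equilibrium surface survives for time $r^{2-\vep}$.

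Several of our tools have well known ancestors. Comparison with exact solutions at a touching point is the argument of Barles and Souganidis (\cite{BS}), used for growth models in \cite{Re,Zh}. Quantitative comparison with equilibrium surfaces is used for Glauber dynamics in \cite{CMT,LaT,AT}. Our Poincar\'e inequality builds on the couplings of Luby, Randall and Sinclair (\cite{LRS}) and Wilson (\cite{Wi}). The estimate on the current is a Boltzmann--Gibbs principle. It is proved with a Feynman--Kac bound as in \cite{KL} and a dyadic decomposition in the spirit of \cite{GJ}.

Section~\ref{sec:setup} defines the process and recalls its equilibrium measures, and Section~\ref{sec:main} states the results. Sections~\ref{sec:box} and~\ref{sec:poin} contain two static estimates. In Section~\ref{sec:dyn} we combine them to construct the long-lived dips, and in Section~\ref{sec:comp} we prove the theorems. Section~\ref{sec:rem} lists what remains open.

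\section{General setup}\label{sec:setup}

\subsection{Shuffling height process}

Label the faces of the square lattice by $\Z^2$ and let $\Lambda_n=\{x:x_1+x_2\equiv n \bmod 2\}$. A \emph{slice} at time $n$ is a function $h:\Lambda_n\to\Z$ with $h(x)\equiv x_2\bmod 2$ that changes by $\pm1$ between diagonal neighbors. Let $\omega(x,n)$ be independent coins, equal to $1$ with probability $q$ and to $0$ otherwise. Given a slice $h_0$, define
\begin{equation}\label{rule}
h_{n+1}(x)=\begin{cases}\min\{h_n(x+e_2),h_n(x-e_2)\}+1&\text{if }\omega(x,n+1)=1,\\ \max\{h_n(x+e_1),h_n(x-e_1)\}&\text{if }\omega(x,n+1)=0.\end{cases}
\end{equation}
These are respectively the largest and the smallest value compatible with
\begin{equation}\label{constr}
h_{n+1}(x)-h_n(x\pm e_1)\in\{0,2\},\qquad h_{n+1}(x)-h_n(x\pm e_2)\in\{-1,1\},
\end{equation}
and $h_{n+1}$ is again a slice. Put a dimer on each edge across which the difference in \eqref{constr} is $2$ or $-1$. This gives a dimer covering $\eta_n$ whose usual height function is $2h_n-n$ on $\Lambda_n$ and $2h_{n+1}-n-1$ on $\Lambda_{n+1}$. Comparison with \cite[Table 1]{Zh} shows that two steps of \eqref{rule} make one domino shuffle, with weight $1$ on horizontal edges and $\sqrt a$ on vertical edges, where $a=q/(1-q)$.

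The rule is monotone and commutes with adding even integers. It also has the symmetry
\begin{equation}\label{sym}
h_n(x)\longmapsto n-h_n(x_2,-x_1),\qquad q\longmapsto 1-q.
\end{equation}

\subsection{Equilibrium measures}

Fix a slope $p$ with $|p_1|+|p_2|<1$. Write $v=v_q$, $V=\nabla v(p)$ and
\[
\hh_n(x)=h_n(x)-p\cdot x-v(p)n.
\]
An edge has \emph{type} $j$ if the vector from its white end to its black end is $e_j$, where $e_3=-e_1$ and $e_4=-e_2$. We use the following known facts; see \cite{CKP,Ke97,Ke02,KOS}, \cite[Section 6]{Zh} and \cite[Section 2]{CT21}.

\begin{itemize}
\item[(G1)] There is a mixing Gibbs measure $\pi_p$ of slope $p$, which charges every finite pattern that occurs in a tiling. If $h_0$ is the slice on $\Lambda_0$ of a sample of $\pi_p$, then every $\eta_n$ has law $\pi_p$ up to translation, and all increments of $\hh$ have mean zero.

\item[(G2)] An edge of type $j$ has probability $\theta_j/\pi$. The slope is an affine function of $\theta$, and is a smooth coordinate on the surface
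\[
\theta_j>0,\qquad \textstyle\sum_j\theta_j=\pi,\qquad \sin\theta_2\sin\theta_4=a\sin\theta_1\sin\theta_3 .
\]

\item[(G3)] Let $\zeta_0=1$, $\zeta_j=e^{2i\theta_j}\zeta_{j-1}$ and $z_j=\zeta_j-\zeta_{j-1}$. Then $K(w,w+e_j)=z_j$ is a Kasteleyn matrix. The edges $(w_i,b_i)$ are all present with probability $\det[K(w_i,b_i)K^{-1}(b_i,w_j)]$, and $|K^{-1}(b,w)|\le C/|b-w|$. The symbol $P(k)=\sum_jz_je^{ik\cdot e_j}$ has exactly two zeros $k_\pm$ on the torus dual to $\Lambda_0$, and both are simple. Here $k_+=0$, and the vectors $z^\pm=(z_je^{ik_\pm\cdot e_j})_j$ are proportional to $z$ and $\bar z$.
\end{itemize}

Put $\beta_\pm=\sum_jz_j^\pm e_j\in\mathbb C^2$. The matrix $\Sigma=\operatorname{Re}(\beta_+\bar\beta_+^{\mathsf T})$ is positive definite because the zeros are simple. If $J$ is the rotation by a right angle, then $\Sigma J\beta_\pm$ is a multiple of $\beta_\pm$.

For a lattice function $f$, let $\nabla f(x)$ have components $\frac12(f(x+e_i)-f(x-e_i))$, and set $\cL=-\nabla\cdot\Sigma\nabla$. For a finitely supported $f$ on $\Lambda_0$ with zero sum, let
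\[
Y(f)=\sum_xf(x)\hh_0(x),\qquad \Phi(f)=\log\E_{\pi_p}e^{Y(f)} .
\]

\begin{itemize}
\item[(G4)] For nonzero $\Psi\in C_c^\infty(\R^2)$, the variance of $Y(\cL[\Psi(\cdot/r)])$ has a positive limit as $r\to\infty$, namely the variance given by the Gaussian free field (\cite{KOS,Ke09,dT}).
\end{itemize}
The limit in (G4) is computed from the expansion of $K^{-1}$ at the two zeros of $P$. Like that expansion, it is uniform for $(q,p)$ in compact sets.

Each face $x\in\Lambda_1$ has one edge of each type, with indicator $\one_j(x)$. By \eqref{constr},
\begin{equation}\label{grad}
\nabla h_0(x)=\pm J\sum_j\one_j(x)e_j ,
\end{equation}
where the sign depends only on the coloring. The local growth, with its linear part removed, is
\[
R(x)=\hh_1(x)-\frac14\sum_{j}\hh_0(x+e_j)-V\cdot\nabla\hh_0(x).
\]

\begin{lem}\label{lem:R}
$R(x)=\sum_jc_j(\one_j(x)-\theta_j/\pi)$, with real constants $c_j$ satisfying $\sum_jc_jz_j^\pm=0$.
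\end{lem}
\begin{proof}
By \eqref{constr}, $R$ is affine in the four indicators. Its mean under $\pi_{p'}$ is $v(p')-v(p)-V\cdot(p'-p)$, which vanishes at $p'=p$ together with its gradient. So $(c_j)$ is normal to the surface in (G2), and is a combination of $(1)_j$ and $((-1)^j\cot\theta_j)_j$. Both vectors annihilate $z$, since $z_j\cot\theta_j=i(\zeta_j+\zeta_{j-1})$.
\end{proof}

\subsection{Conventions}

The parameters $(q,p)$ range over a fixed compact subset of $(0,1)\times\{|p_1|+|p_2|<1\}$, and the constants $c,C>0$ are uniform on it. The box of sup-norm radius $s$ around $x$ is $B(x,s)$.

In Sections~\ref{sec:box}--\ref{sec:dyn}, $\PP$ and $\E$ refer to the stationary process with $h_0(0)=0$. There $r$ is large and $L=r^\delta$, where $\delta>0$ is any sufficiently small constant. We write $X\prec X'$ or $X=O_\prec(X')$ if $|X|\le L^CX'$ with $C$ independent of $\delta$. An event is \emph{overwhelming} if its probability is at least $1-e^{-cL}$. We intersect polynomially many such events without comment.

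Finally, $\mu_s$ is the probability distribution on $\Lambda_0\cap B(0,s/2)$ obtained by rescaling a fixed even smooth bump.

\section{The main result}\label{sec:main}

\subsection{The initial condition}\label{sec:drop}

Fix $q_0\in(0,1)$ and a large even integer $m$. Let $\lambda=v_{q_0}(0)\in(0,1)$, and use the coordinates $\xi_1=\lambda x_1$, $\xi_2=(1-\lambda)x_2$. For signs $\sigma,\sigma'$ and $x\in\Lambda_n$ put
\[
F_{\sigma\sigma'}(x,n)=-\sigma'x_2+2\Bigl\lfloor\frac\lambda2(\sigma x_1+\sigma'x_2+n)\Bigr\rfloor+\sigma\sigma'm .
\]
This is a slice. It lies below $\lambda n+\sigma\xi_1-\sigma'\xi_2+\sigma\sigma'm$ by less than $2$. Define
\[
h^-_n=\max_\sigma\min_{\sigma'}F_{\sigma\sigma'}(\cdot,n),\qquad h^+_n=\min_{\sigma'}\max_\sigma F_{\sigma\sigma'}(\cdot,n).
\]
The \emph{droplet of size $m$} is the initial slice
\[
h_0(x)=\max\bigl\{h_0^-(x),\ \min\{h_0^+(x),\ x_2\bmod 2\}\bigr\}.
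\]

\begin{lem}[Confinement]\label{lem:conf}
Starting from the droplet, $h_n^-\le h_n\le h_n^+$ for all $n$ and all values of the coins. The two bounds agree where $|\xi|_\infty\ge m+1$, so the process depends only on the coins with $|\xi|_\infty<m+1$. For $|\xi|_\infty\le m$,
\begin{equation}\label{bounds}
h_n^-=\lambda n+|\xi_1+\xi_2|-m+O(1),\qquad h_n^+=\lambda n+m-|\xi_1-\xi_2|+O(1).
\end{equation}
\end{lem}
\begin{proof}
Each $F=F_{\sigma\sigma'}$ satisfies
\begin{align*}
F(x,n+1)&=F(x+\sigma e_1,n)\ge F(x-\sigma e_1,n),\\
F(x,n+1)&=F(x+\sigma'e_2,n)+1\le F(x-\sigma'e_2,n)+1 .
\end{align*}
Fix $\sigma'$ and apply \eqref{rule} to $G=\max_\sigma F_{\sigma\sigma'}$. The smaller option equals $G(x,n+1)$. The larger is at most $G(x+\sigma'e_2,n)+1=G(x,n+1)$. So $G$ solves \eqref{rule} whatever the coins are. In the same way, so does $\min_{\sigma'}F_{\sigma\sigma'}$. Monotonicity gives the two bounds.

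If $|\xi_1|\ge m+1$, the same $\sigma$ is maximal for both values of $\sigma'$. If $|\xi_2|\ge m+1$, the same $\sigma'$ is minimal for both values of $\sigma$. In either case $h^-_n=h^+_n$. Formula \eqref{bounds} is a direct computation.
\end{proof}

If $m=o(T)$, the hydrodynamic limit on the scale $T$ is
\[
u(x,t)=\lambda t+\lambda|x_1|-(1-\lambda)|x_2| .
\]
It has a shock along each half-axis, and the droplet sits where these meet.

\subsection{Fluctuations}

\begin{thm}\label{thm:main}
Fix $q_0\in(0,1)$, $\alpha\in(0,1/6)$ and $\alpha'\in(1/3,1/2-\alpha)$. For even $T$, start from the droplet of size $m=2\lfloor T^{\alpha'}\rfloor$. There is $c_0>0$ such that, with $I_T=[q_0,q_0+c_0m/T]$, the following hold for all large $T$.
\begin{enumerate}
\item[(a)] $\displaystyle\frac1{|I_T|}\int_{I_T}\sqrt{\var_qh_T(0)}\,dq\ge T^\alpha$.
\item[(b)] For some $q\in I_T$ and some $k$, both $\PP_q(h_T(0)\le k)$ and $\PP_q(h_T(0)\ge k+T^\alpha)$ exceed $1/3$.
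\item[(c)] At $q=q_0$ itself, $\E_{q_0}\exp\bigl(T^{-2\alpha}(h_T(0)-\E_{q_0}h_T(0))^2\bigr)\to\infty$ as $T\to\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:gen}
For every $q$ in a dense $G_\delta$ subset of $(0,1)$ there are a deterministic initial slice, times $T_k\to\infty$ and faces $x_k$ with $|x_k|\le10T_k$ such that
\[
\var h_{T_k}(x_k)\ge T_k^{1/3-o(1)} .
\]
\end{cor}

The method also shows that nothing of this kind happens around a classical solution.

\begin{thm}\label{thm:smooth}
Fix $q$ and $\vep\in(0,1)$. Let $u\in C^2(\R^2\times[0,1])$ solve \eqref{pde}, with bounded second derivatives and with $\sup(|u_{x_1}|+|u_{x_2}|)<1$. Suppose that $|h_0-Nu(\cdot/N,0)|\le N^\vep$. Then, with probability tending to one as $N\to\infty$,
\[
|h_n(x)-Nu(x/N,n/N)|\le3N^\vep\qquad\text{for all }n\le N,\ |x|\le N .
\]
\end{thm}

The proofs are given in Section~\ref{sec:comp}.

\section{Conditioning on the outside of a box}\label{sec:box}

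\subsection{Preliminary estimates}

\begin{lem}[Concentration]\label{lem:conc}
Consider a determinantal measure on a set of edges of diameter at most $r^5$, with kernel bounded by $C/(1+|e-e'|)$. If $g$ is real and $\|g\|_\infty\le1$, then
\[
\log\E\exp\sum_eg_e(\one_e-\E\one_e)\le C\|g\|_2^2\log r .
\]
\end{lem}
\begin{proof}
We have $\E\exp\sum g_e\one_e=\det(I+M)$, where $M$ is the kernel multiplied on both sides by $\sqrt{e^g-1}$. Use $|\det(I+M)|\le\exp(\operatorname{Re}\operatorname{tr}M+\frac12\|M\|_{HS}^2)$. Here $\operatorname{tr}M=\sum g_e\E\one_e+O(\|g\|_2^2)$, and
\[
\|M\|_{HS}^2\le C\sum_{e,e'}\frac{|g_e||g_{e'}|}{(1+|e-e'|)^{2}}\le C\|g\|_2^2\log r.\qedhere
\]
\end{proof}

Averaging over dual paths that fan out from $x$ and $y$, we can write $\hh_0(x)-\hh_0(y)$ in this form with $|g_e|\le C/(1+\operatorname{dist}(e,\{x,y\}))$. By convexity,
\begin{equation}\label{conc}
\Phi(f)\le C\log^2r\qquad\text{if $f$ is supported in $B(0,r^4)$ and }\|f\|_1\le c .
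\end{equation}
In particular, with overwhelming probability $\hh_0$ oscillates by at most $L$ on $B(0,r^4)$. On that event $|Y(f)|\le L\|f\|_1$ for every zero-sum $f$ supported there.

For a box $D$, let $\E_D$ be the conditional expectation given all edges not contained in $D$. Remove from $D$ the vertices matched to the outside, and let $K_D$ be the restriction of $K$ to the remaining vertices. The removed vertices lie on the boundary of $D$, so $K_D$ is a Kasteleyn matrix. Hence the determinantal formula in (G3) holds for $\E_D$, with $K_D^{-1}$ in place of $K^{-1}$.

\begin{lem}\label{lem:mono}
$\E|K_D^{-1}(b,w)|\le C$ for every box $D$ and all interior vertices $b,w$ of $D$.
\end{lem}

Call $u(b,w)$ a \emph{null kernel} on a product of boxes if it is annihilated there by $K$ in each of its two variables. The difference $\Gamma=K_D^{-1}-K^{-1}$ is a null kernel in the interior of $D$, and so is $K_D^{-1}$ away from the diagonal.

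\begin{lem}[Plane waves]\label{lem:wave}
Let $u$ be a null kernel on $B(x,s)\times B(y,s)$, where $L^4\le s\le r^2$ and $|u|\le M\le e^{2L}$. Put $\ell=s/L^3$. On the boxes of half the radius,
\[
u(b,w)=\sum_{\sigma,\sigma'=\pm}e^{ik_\sigma\cdot b-ik_{\sigma'}\cdot w}u_{\sigma\sigma'}(b,w)+O(e^{-L^{4/3}}),
\]
and each of the four terms is a null kernel up to the same error. The functions $u_{\sigma\sigma'}$ are entire on $\mathbb C^4$, have spectrum within $2/\ell$ of the origin in each variable, and satisfy $|u_{\sigma\sigma'}(z)|\le CMe^{C|\operatorname{Im}z|/\ell}$.
\end{lem}

These two lemmas are proved in the appendices.

\subsection{The conditional kernel}

\begin{prop}\label{prop:box}
There is a constant $C_0$, independent of $\delta$, such that for $1\le s\le r$ and $D=B(x,L^{C_0}s)$ the following hold with overwhelming probability.
\begin{enumerate}
\item[(a)] $|\Gamma(b,w)|\le1/s$ for $b,w\in B(x,L^4s)$.
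\item[(b)] $|\E_D\sum_y\chi(y)R(y)|\le C$ for every $(1/s)$-Lipschitz $\chi$ supported in $B(x,s)$.
\item[(c)] $|\E_DY(\cL\varphi)|\le C/s$ for every $\varphi$ supported in $B(x,s)$ whose derivatives of each order $j\le3$ are bounded by $s^{-j}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $x=0$. By Lemma~\ref{lem:mono} we may assume that $|K_D^{-1}|\le e^L$ at all interior vertices. Expand $\Gamma$ by Lemma~\ref{lem:wave} on $B(0,L^{C_0}s/2)$, so that $\ell=L^{C_0-3}s/2$. Let $\bG=(\Gamma_{\sigma\sigma'})$, with the maximum norm. Set
\[
\varrho_0=2^{-\lceil C'\log L\rceil}\ell,\qquad \rho=\varrho_0/100,\qquad \epsilon=L^5/\rho .
\]
The constant $C'$ is fixed in Step 3, and $C_0$ is then taken so large that $\varrho_0\ge L^{10}s$.

\emph{Step 1: products are small.} We claim that, with overwhelming probability,
\begin{equation}\label{prod}
|K_D^{-1}(b,w')K_D^{-1}(b',w)|\le\epsilon^2
\end{equation}
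for all edges $e=(w,b)$ and $e'=(w',b')$ in $B(0,\ell)$ at distance at least $\rho$.

Up to a constant factor, the product is $\cov_D(\one_e,\one_{e'})$. Translate $e$ and $e'$ by $y,y'\in\Lambda_0\cap B(0,\rho/10)$, and expand both factors by Lemma~\ref{lem:wave} on boxes of radius $\rho/4$. Up to an error $e^{-L}$, the covariance is then a function of $(y,y')$ bounded by $Ce^{2L}$, whose spectrum in each variable lies within $CL^3/\rho$ of $\{0,\pm(k_+-k_-)\}$.

From the bump of Appendix~\ref{app:wave}, build a real kernel $\kappa$ whose Fourier transform is $1$ on this set and which satisfies $|\kappa(y)|\le C\ell'^{-2}\exp(-c\sqrt{|y|/\ell'})$, where $\ell'=c\rho/L^3$. Convolving in both variables and discarding the tails gives
\[
\cov_D(\one_e,\one_{e'})=\cov_D(Z_e,Z_{e'})+O(e^{-L}),\qquad Z_e=\sum_{y\in B(0,\rho/10)}\kappa(y)(\one_{e+y}-\E\one_e).
\]
Lemma~\ref{lem:conc} gives $\E e^{c\ell'|Z_e|}\le r^C$. So with overwhelming probability $\E_De^{c\ell'|Z_e|}\le e^L$, and then $\E_DZ_e^2\le CL^2/\ell'^2\le CL^8/\rho^2$. This proves \eqref{prod}.

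\emph{Step 2: $\bG$ is small on a large set.} Fix $\varrho\in[\varrho_0,\ell]$ and let $Q=[-\varrho/2,\varrho/2]^4$. Near $Q$, the real and imaginary parts of the entries of $\bG$ agree up to $e^{-L}$ with their Taylor polynomials of degree $\lfloor L^2\rfloor$. On a line parallel to an axis, such a polynomial $f$ has at most $L^2$ monotone pieces. Hence $\int|f'|/(\epsilon+|f|)\le CL^3$ along the part of the line near $Q$.

Join $z\in Q$ to each pair of vertices $z'$ within distance $10$ by four segments parallel to the axes. Fix a small $c_1>0$. By Markov's inequality, outside a subset of $Q$ of relative measure $O(L^3/\varrho)$ we have
\[
|\bG(z')-\bG(z)|\le c_1(\epsilon+|\bG(z)|)\qquad\text{for all such }z' .
\]
Call these points $z$ \emph{regular}.

A \emph{block} is a set of sixteen pairs $(b,w)$ in which $b$ and $w$ each run through the four neighbors of a vertex. The matrix $(e^{ik_\sigma\cdot e_j})_{j,\sigma}$ has rank two. So for regular $z$, the maximum of $|\Gamma|$ over any block near $z$ is at least $c|\bG(z)|-\epsilon$.

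Suppose that $(x,y)$ and $(y,x)$ are regular, that $|x-y|_\infty\ge2\rho$, and that $|\bG(x,y)|>C_1\epsilon$ with $C_1$ large. Since $|K^{-1}|\le\epsilon$ at this distance, some $(b,w')$ near $(x,y)$ has $|K_D^{-1}(b,w')|\ge\epsilon$. By \eqref{prod}, $|K_D^{-1}(b',w)|\le\epsilon$ for all neighbors $b'$ of $w'$ and $w$ of $b$. These pairs form a block near $(y,x)$, so $|\bG(y,x)|\le C_1\epsilon$. Consequently $|\bG|\le C_1\epsilon$ on at least one third of $Q$.

\emph{Step 3: propagation of smallness.} Let $U(\varrho)$ be the supremum of the plurisubharmonic function $\log^+(|\bG|/C_1\epsilon)$ on the complex polydisc of radius $\varrho$. In one variable, a subset of $[-\frac12,\frac12]$ of length at least $c$ has harmonic measure bounded below in the unit disc, seen from any point of modulus at most $\frac12$. Applying this in one coordinate after another, with Fubini's theorem, Step 2 gives
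\[
U(\varrho/2)\le(1-c)U(\varrho).
\]
Since $U(\ell)\le2L$, we obtain $U(\varrho_0)\le1$ if $C'$ is large. Thus $|\Gamma|\le C\epsilon\le1/s$ on $B(0,\varrho_0)$, which is (a).

\emph{Step 4.} Expand $\Gamma$ again, now on $B(0,L^4s)$ and with $M=1/s$. The derivatives of order $j$ of the new components are $O(s^{-1-j})$. With $a_{\sigma\sigma'}(y)=\Gamma_{\sigma\sigma'}(y,y)$ we get
\[
\E_D\one_j(y)-\frac{\theta_j}\pi=\sum_\sigma z_j^\sigma a_{\sigma\sigma}(y)+\sum_{\sigma\ne\sigma'}c_{j\sigma\sigma'}e^{i(k_\sigma-k_{\sigma'})\cdot y}a_{\sigma\sigma'}(y)+O(s^{-2}),
\]
with bounded constants $c_{j\sigma\sigma'}$. When the oscillating terms are summed against a function varying on the scale $s$, summation by parts gains a factor $1/s$. They therefore contribute no more than the error term. In (b) the main term vanishes by Lemma~\ref{lem:R}.

For (c), write $Y(\cL\varphi)=\sum_y\Sigma\nabla\varphi\cdot\nabla\hh_0$ and use \eqref{grad}. Since $\Sigma J\beta_\sigma$ is a multiple of $\beta_\sigma$, the main term is a combination of
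\[
\sum_y(\beta_\sigma\cdot\nabla\varphi)\,a_{\sigma\sigma}=-\sum_y\varphi\,\beta_\sigma\cdot\nabla a_{\sigma\sigma} .
\]
Taylor expansion of the null kernel equations in both variables gives $\beta_\sigma\cdot\nabla a_{\sigma\sigma}=O(s^{-3})$. So this sum is $O(1/s)$.
\end{proof}

\section{A Poincar\'e inequality}\label{sec:poin}

\emph{Row $i$} is the set of faces with $x_1+x_2=i$. The even rows carry $h_0$ and the odd rows carry $h_1$. We write $H$ for the combined function and $\|\cdot\|$ for the norm of $L^2(\pi_p)$. A \emph{grid of spacing $S$} is the $\sigma$-algebra generated by all height differences among the rows in one even residue class modulo $4S$. A \emph{long run} is a sequence of at least $L$ consecutive equal increments of $H$ along a row. By \eqref{conc}, with overwhelming probability $B(0,r^4/2)$ contains no long run.

\begin{prop}\label{prop:poin}
Let $\cG$ be a grid of spacing $S$. Let $G$ depend only on the dimers in a box, and let $E$ be an event on which there is no long run within distance $2L$ of that box. Then
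\[
\|G-\E[G|\cG]\|\le CSL\Bigl(\|G-\E[G|h_0]\|+\|G-\E[G|h_1]\|+\|G\one_{E^c}\|\Bigr).
\]
\end{prop}

\begin{proof}
\emph{Particles.} On row $i$, the function $k\mapsto\frac12(H(k,i-k)+k-i)$ has increments $0$ and $1$. Let $x^i_j$ be the point at which it reaches the value $j$. The constraints \eqref{constr} become
\[
x_j^{i+1}-x_j^i\in\{0,1\}\quad(i\text{ even}),\qquad x_j^i<x_j^{i+1}\le x_{j+1}^i\quad(i\text{ odd}),
\]
and the Gibbs weight has a factor $a$ whenever $x_j^{i+1}=x_j^i$.

Given rows $0$ and $4S$, particles $j$ and $j+1$ do not interact if $x_j^{4S}-2S<x_{j+1}^0$. By (G1) this happens for infinitely many $j$ in both directions. So, given a grid, the configuration splits into independent finite pieces. The height functions on a piece form a distributive lattice and the weight is a product over faces. Hence resampling any set of faces can be coupled monotonically.

\emph{Two projections.} Let $\Pi',\Pi''$ be orthogonal projections whose ranges contain that of a projection $\Pi$. Then
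\begin{equation}\label{two}
\|\Pi'\Pi''-\Pi\|\le1-\vartheta\quad\Longleftrightarrow\quad\vartheta(I-\Pi)\le(I-\Pi')+(I-\Pi'')
\end{equation}
for $\vartheta\in(0,1)$. The left side passes from independent pieces to their product. On a finite piece, $\|\Pi'\Pi''-\Pi\|^2$ is the second eigenvalue of the chain that alternates the two resamplings. It is therefore at most the exponential rate, per sweep, at which the monotone coupling of the highest and lowest states contracts. In such a coupling, $\Delta_i\ge0$ denotes the total height difference on row $i$.

\emph{Two rows.} Resample rows $i,i+1$ with $i$ even, given the others. The variables $t_j=x_j^i+x_j^{i+1}$ determine both rows and are independent. They satisfy
\[
\max(2x_j^{i-1}+2,\ 2x_{j-1}^{i+2}-1)\le t_j\le\min(2x_{j+1}^{i-1}+1,\ 2x_j^{i+2}-2),
\]
with weight $a$ for even values and $1$ for odd values. Surround even integers by intervals of radius $q$ and odd integers by intervals of radius $1-q$. Then $t_j$ is the center of the interval containing a uniform point of
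\[
[\max(y_j,y'_j),\ \min(y_{j+1},y'_{j+1})],\qquad y_j=2x_j^{i-1}+2-q,\quad y_j'=2x_{j-1}^{i+2}-2+q,
\]
so $\E t_j$ is the midpoint of this interval. Take the difference between two configurations and sum over $j$, using $\max(y,y')+\min(y,y')=y+y'$. After the resampling,
\begin{equation}\label{lrs}
\E(\Delta_i+\Delta_{i+1})=\Delta_{i-1}+\Delta_{i+2}.
\end{equation}
Reflection in the diagonal exchanges the roles of even and odd rows and replaces $a$ by $1/a$. So all of this holds for odd $i$ as well.

Write $\Pi_{12}$ for the projection that resamples the rows congruent to $1$ or $2$ modulo $4$, and similarly for other sets of residues. Resampling only one of the two rows moves $t_j$ within a pair of consecutive integers, and the pairs for the two rows alternate. The Poincar\'e inequality on an interval gives \eqref{two} with $\vartheta=c/L^2$ for each $t_j$ that has at most $3L$ values.

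The event that this holds for all $t_j$ affecting $G$ contains $E$ and is determined by the rows that are kept. On its complement, bound the conditional variance by the second moment. Resampling all odd or all even rows only increases the conditional variance. So for $\Pi=\Pi_{12},\Pi_{23},\Pi_{30},\Pi_{01}$,
\begin{equation}\label{p1}
\|G-\Pi G\|\le CL\bigl(\|G-\E[G|h_0]\|+\|G-\E[G|h_1]\|\bigr)+\|G\one_{E^c}\| .
\end{equation}

\emph{Three rows.} Fix rows $0$ and $4$. Resample rows $1,2$, and then resample row $1$ once more with common coins. The last operation does not change the laws. It ensures $\Delta_1\le2\Delta_2$, since the difference at a face of row $1$ is then at most the larger difference at its two neighbors in row $2$. By \eqref{lrs}, $\E\Delta_1\le\frac23\Delta_3$. Likewise, resampling rows $2,3$ gives $\E\Delta_3\le\frac23\Delta_1$. Hence
\begin{equation}\label{p2}
I-\Pi_{123}\le3\bigl[(I-\Pi_{12})+(I-\Pi_{23})\bigr],
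\end{equation}
and the analogous bound holds for $\Pi_{301}$.

\emph{The strip.} After rows $1,2,3$ are resampled, a further resampling of two of them does not change the laws. So \eqref{lrs} holds in expectation for $i=1$ and $i=2$. Adding the two identities gives $\E\Delta_2=\frac12(\Delta_0+\Delta_4)$.

Now keep the grid fixed and alternate $\Pi_{123}$ and $\Pi_{301}$ between its rows. The numbers $\E\Delta_{2j}$ evolve by the discrete heat equation on an interval of length $2S$ with zero boundary values. They decay at rate $\cos^2(\pi/2S)$ per sweep, and the odd rows couple once the even rows have. By \eqref{two},
\[
\|G-\E[G|\cG]\|^2\le CS^2\bigl(\|G-\Pi_{123}G\|^2+\|G-\Pi_{301}G\|^2\bigr).
\]
Combine this with \eqref{p2} and \eqref{p1}.
\end{proof}

\section{Evolution near equilibrium}\label{sec:dyn}

\subsection{Transport of smooth averages}

\begin{prop}\label{prop:frozen}
There is $C_2$, independent of $\delta$, with the following property. Let $f$ be supported in $B(0,4r)$, with derivatives of each order $j\le20$ bounded by $Lr^{-2-j}$. Put
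\[
X_n=\sum_{x\in\Lambda_n}f(x+nV)\hh_n(x).
\]
With overwhelming probability, $|X_n-X_0|\le1$ for all $n\le r^2/L^{C_2}$.
\end{prop}

\begin{proof}
\emph{Step 1: the increments.} By Poisson summation, $\sum_{\Lambda_n}f(x+nV)$ is constant up to $O(r^{-10})$. So in computing $X_{n+1}-X_n$ we may subtract a constant from $\hh$ and assume that $|\hh|\le 2L$. Taylor expansion of $f$ and summation by parts give, with overwhelming probability,
\begin{equation}\label{incr}
X_{n+1}-X_n=F_n+O_\prec(r^{-2}),\qquad F_n=\sum_xf(x+(n+1)V)R_n(x),
\end{equation}
where $R_n$ is the function $R$ evaluated on $\eta_n$.

\emph{Step 2: decomposition.} We claim that, for some $\Theta\prec1/r$, each $F_n$ is within $e^{-cL}$ in $L^1$ of a sum $\hat F_n=F^*+\sum_iF^i$ satisfying
\begin{equation}\label{dec}
|F^*|\le\Theta^2,\qquad \E[F^i|\cG_i]=0,\qquad\sum_iLS_i\|F^i\|_\infty\le\Theta .
\end{equation}
Here $\cG_i$ is a grid of spacing $S_i$, and all terms depend only on $\eta_n$ in $B(0,r^3)$.

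We drop $n$ from the notation. Put $R_{1/2}=R$, and for $s=1,2,4,\ldots,\bar s$, where $r/2<\bar s\le r$, define
\[
R_s(x)=\E_{B(x,L^{C_0}s)}\bigl[(\mu_s*R_{s/2})(x)\bigr],\qquad N_s=\mu_s*R_{s/2}-R_s .
\]
The boxes are nested, so $R_s$ is also the conditional expectation of $\mu_s*\dots*\mu_1*R$. By Proposition~\ref{prop:box}(b), $|R_s|$ and $|N_s|$ are at most $C/s^2$ with overwhelming probability. Now
\[
F=\sum_s\sum_xfN_s+\sum_s\sum_x(f-\mu_s*f)R_{s/2}+\sum_xfR_{\bar s}.
\]
Since $f-\mu_s*f\prec s^2r^{-4}$, the last two terms are $O_\prec(r^{-2})$ with overwhelming probability. Truncated at this level, they form $F^*$.

We use the following truncation twice. Suppose that $|X|\le r^C$, that $X$ is conditionally centered, and that $|X|\le t$ with overwhelming probability. Then $X\one_{|X|\le t}$, minus its conditional mean, is bounded by $2t$ and is within $e^{-cL}$ of $X$ in $L^1$.

Apply this to each $N_s(x)$, conditioning on the outside of its box. Split the sites $x$ into $O(S^2)$ residue classes modulo $4S$, where $S=\lceil2L^{C_0}s\rceil$. In one class the boxes are disjoint and avoid a grid of spacing $S$. Given the outside of these boxes, the terms are independent and centered. There are at most $C(r/s)^2$ of them, each $O_\prec(r^{-2}s^{-2})$. By Hoeffding's inequality their sum is $O_\prec(r^{-1}s^{-3})$ with overwhelming probability. Truncating again gives one of the $F^i$. Since $S^3\prec s^3$ and there are $O(\log r)$ scales, \eqref{dec} follows.

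\emph{Step 3: exponential moments.} Fix $N\le(L\Theta)^{-2}$ and $t=\pm L$; we may assume $\Theta\ge1/r$. Let $E_n$ be the event that $\eta_n$ has no long run in $B(0,r^3+3L(N-n))$. Define $u_N=1$ and
\[
u_n=\E\bigl[\one_{E_n}e^{t\hat F_n}u_{n+1}\,\big|\,h_n\bigr].
\]
Put $G=e^{t\hat F_n}u_{n+1}$ and
\[
d^2=\|G\|^2-\|u_n\|^2=\|G\one_{E_n^c}\|^2+\|G\one_{E_n}-u_n\|^2 .
\]
Then $\|G\one_{E_n^c}\|\le d$ and $\|G-\E[G|h_n]\|\le2d$. Since $u_{n+1}$ is a function of $h_{n+1}$,
\[
\|G-\E[G|h_{n+1}]\|\le\|G-u_{n+1}\|\le CL\Theta\|G\| .
\]
The centering in \eqref{dec} gives $|\E[F^iG^2]|\le2\|F^i\|_\infty\|G\|\,\|G-\E[G|\cG_i]\|$. Hence, by Proposition~\ref{prop:poin},
\[
|\E[\hat F_nG^2]|\le C\Theta\|G\|\bigl(d+L\Theta\|G\|\bigr).
\]
It follows that
\[
\|u_{n+1}\|^2=\E[G^2e^{-2t\hat F_n}]\ge\|G\|^2-2t\,\E[\hat F_nG^2]\ge\|G\|^2-d^2-CL^2\Theta^2\|G\|^2 .
\]
As $\|G\|\le2\|u_{n+1}\|$, we get $\|u_n\|^2\le(1+CL^2\Theta^2)\|u_{n+1}\|^2$, and so $\|u_0\|\le C$. By the Markov property,
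\[
\E\Bigl[\exp\Bigl(t\sum_{n<N}\hat F_n\Bigr);\ \bigcap_{n<N}E_n\Bigr]=\E u_0\le C .
\]
Therefore $|\sum_{n<N}\hat F_n|\le\frac12$ with overwhelming probability. With \eqref{incr}, this proves the proposition.
\end{proof}

\subsection{Tilted measures}

Let $\PP_f$ and $\E_f$ refer to the measure $e^{Y(f)-\Phi(f)}\PP$. Under it only the law of $h_0$ is changed, and the coins keep their law. Fix $\Psi\in C_c^\infty(B(0,2))$ with $\Psi(z)=|z|^2$ for $|z|\le1$, and put $A=L^{1/3}$.

\begin{prop}\label{prop:tilt}
There is $\gamma=\gamma(r,p,q)\ge c$ with the following property. Let $z_0\in\R^2$ and $\psi=\frac A\gamma\Psi((\cdot-z_0)/r)$. With $\PP_{\cL\psi}$-probability at least $1-e^{-c\sqrt A}$, the function $\hh_0-\gamma\psi$ oscillates by at most $\sqrt A$ on $B(z_0,4r)$.
\end{prop}

\begin{proof}
We may assume $|z_0|\le1$. Call a zero-sum function $f$ \emph{tame} if it is supported in $B(0,5r)$, is bounded by $L^{C_3}r^{-2}$, is $L^{C_3}r^{-3}$-Lipschitz, and satisfies $\Phi(4f)\le L^{3/4}$. Here $C_3=3C_0+4$. Since $\Phi\ge0$, the Cauchy--Schwarz inequality and \eqref{conc} allow us to discard complements of overwhelming events in all the expectations below.

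\emph{Step 1: integration by parts.} Let $\ell=r^{3/4}$ and $s=r^{4/5}$, and put $\rho=2L^{C_0}\ell$ and $\rho'=2L^{C_0}s$. For $x\in\Lambda_0\cap B(0,3r)$ let
\[
W_x=Y\bigl(\ell^2\cL\mu_\ell(\cdot-x)\bigr).
\]
Let $f^\rho$ be the restriction of $f$ to $B(x,\rho)$, plus a point mass at a fixed position just outside this box that makes the sum zero. Define $f^{\rho'}$ likewise. For tame $f$ we have, with overwhelming probability, $W_x\prec1$, $Y(f^\rho)\prec\ell^2/r^2$ and $Y(f^{\rho'})\prec s^2/r^2$. Thus
\[
\E[W_xe^{Y(f)}]=\E[W_xe^{Y(f-f^\rho)}]+\E[W_xY(f^\rho)e^{Y(f-f^{\rho'})}]+O_\prec(\ell^2s^2r^{-4})e^{\Phi(f)} .
\]

In the first term, condition on the outside of $B(x,\rho/2)$, which determines the exponential. By Proposition~\ref{prop:box}(c) the term is $O(1/\ell)e^{\Phi(f)}$.

In the second term, condition on the outside of $D=B(x,\rho'/2)$. By Proposition~\ref{prop:box}(a), for edges in $B(x,s)$,
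\[
\E_D[(\one_e-\E\one_e)(\one_{e'}-\E\one_{e'})]=\cov(\one_e,\one_{e'})+O\Bigl(\frac1{s(1+|e-e'|)}\Bigr).
\]
The edge coefficients of $W_x$ have total size $O(\ell)$. The variable $Y(f^\rho)$ is a combination, of total weight $O_\prec(\ell^2/r^2)$, of sums along shortest paths. Hence
\[
\E_D[W_xY(f^\rho)]=\E[W_xY(f^\rho)]+O_\prec(\ell^3s^{-1}r^{-2}).
\]
Replacing $f$ by the constant $f(x)$ in $f^\rho$ costs $O_\prec(\ell^3r^{-3})$. Define $\gamma=\ell^{-2}\E[W_xY(1^\rho)]$, where $1$ is the constant function. It does not depend on $x$, and $\gamma\prec1$. Collecting the errors,
\[
\ell^{-2}\E_fW_x=\gamma f(x)+O_\prec(r^{-2-1/20}).
\]

Let $\psi$ be any multiple of $\Psi((\cdot-z_0)/r)$ of size $O(A)$. Multiply by $\psi(x)$ and sum over $x$. Since $\|\cL(\mu_\ell*\psi-\psi)\|_1\prec\ell/r$, we obtain
\[
\E_fY(\cL\psi)=\gamma\sum\psi f+o(1).
\]
By \eqref{grad} and Lemma~\ref{lem:conc}, $\Phi(8\cL\psi)\le CA^2\log r$. So we may integrate along $f+t\cL\psi$, $0\le t\le1$, provided these functions are tame. This gives
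\begin{equation}\label{cm}
\Phi(f+\cL\psi)=\Phi(f)+\gamma\sum\psi f+\frac\gamma2\sum\psi\cL\psi+o(1).
\end{equation}
Take $f=0$ and $\psi=\pm\Psi(\cdot/r)$. Since $\var Y\le2(\E\cosh Y-1)$, (G4) forces $\gamma\ge c$. From now on $\psi$ is as in the statement.

\emph{Step 2: averaged heights.} Let $s_1=r/L^{C_0+1}$ and $x,y\in\Lambda_0\cap B(z_0,4r)$. Apply \eqref{cm} with $f=\pm c(\mu_{s_1}(\cdot-x)-\mu_{s_1}(\cdot-y))$; tameness follows from \eqref{conc}. We get
\[
\E_{\cL\psi}\exp\Bigl(Y(f)-\gamma\sum\psi f\Bigr)=e^{\Phi(f)+o(1)}\le e^{C\log^2r}.
\]
Also $\gamma(\mu_{s_1}*\psi-\psi)=O(1)$. So, with the required probability, $\mu_{s_1}*\hh_0-\gamma\psi$ oscillates by at most $\sqrt A/3$.

\emph{Step 3: individual heights.} Let $W=\hh_0(x)-(\mu_{s_1}*\hh_0)(x)$ and $D=B(x,r/L)$. The edge coefficients of $W$ are supported in $B(x,s_1)$ and bounded by $C/(1+|e-x|)$. On the event of Proposition~\ref{prop:box}(a) we have $\E_DW=O(1)$, and Lemma~\ref{lem:conc} applies to the conditional measure. So the conditional probability that $|W|>\sqrt A/3$ is at most $e^{-c\sqrt A}$.

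With overwhelming probability $|Y((\cL\psi)^{2r/L})|\le CA/L\le1$. Thus $Y(\cL\psi)$ is within $1$ of a variable determined outside $D$. The same bound on $W$ therefore holds under $\PP_{\cL\psi}$, up to a constant factor.
\end{proof}

\subsection{A long-lived dip}

\begin{prop}\label{prop:dip}
For each $\vep\in(0,1)$ there is $\nu\in(0,\vep/2)$ such that the following holds for large $r$, with $A=r^\nu$. For every $z_0\in\R^2$ there is a random initial slice, independent of the coins, such that with probability at least $1-\exp(-r^{\nu/3})$,
\[
\Bigl|\hh_n(x)-\frac{A|z|^2}{r^2}\Bigr|\le\frac A{10},\qquad z=x-z_0+nV,
\]
for all $n\le r^{2-\vep}$ and all $x\in\Lambda_n$ with $|z|\le r$.
\end{prop}

\begin{proof}
Take $\delta<\vep/(1+C_2)$ small and $\nu=\delta/3$, and assume $|z_0|\le1$. Use the measure $\PP_{\cL\psi}$ of Proposition~\ref{prop:tilt}. Overwhelming events remain overwhelming under it.

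Apply Proposition~\ref{prop:frozen} to $f=\cL\psi$. The density of $\PP_{\cL\psi}$ is proportional to $e^{X_0}$, and $|X_n-X_0|\le1$ on an overwhelming event. So, up to a constant factor and an error $e^{-cL}$, probabilities under $\PP_{\cL\psi}$ are bounded by those under the measure tilted by $e^{X_n}$. By stationarity, Proposition~\ref{prop:tilt} describes $h_n$ under the latter measure. Hence, with probability at least $1-e^{-c\sqrt A}$, there are numbers $c_n$ such that
\[
\hh_n(x)=A\Psi(z/r)+c_n+O(\sqrt A)\qquad\text{for }z\in B(0,4r),\ n\le r^{2-\vep}.
\]
Now apply Proposition~\ref{prop:frozen} to a nonnegative bump of total mass one. It gives $c_n=c_0+O(\sqrt A)$. Subtract from the initial slice the even integer nearest to $c_0$.
\end{proof}

\section{Comparison with supersolutions}\label{sec:comp}

\subsection{A local comparison}

Let $\vep,\nu,r,A$ be as in Proposition~\ref{prop:dip}, and put $\tau=\lfloor r^{2-\vep}\rfloor$. Fix a slope $p$, a time $n_*\ge1$, a face $x_*\in\Lambda_{n_*}$ and a number $U_*$. Use the coordinates
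\[
j=n_*-n,\qquad z=x-x_*-jV .
\]
The \emph{cylinder} is the set where $|z|\le r$ and $1\le j\le\min(\tau,n_*)$. Its \emph{bottom} is the part where $j$ is largest.

\begin{lem}\label{lem:local}
Outside an event of probability at most $\exp(-r^{\nu/3})$, the following implication holds. If
\begin{equation}\label{hyp}
h_n(x)\le U_*+p\cdot(x-x_*)-v(p)j+\frac{A|z|^2}{2r^2}
\end{equation}
on the cylinder, with $A$ to spare on its bottom, then $h_{n_*}(x_*)\le U_*$.
\end{lem}
\begin{proof}
Start the process of Proposition~\ref{prop:dip} at the time of the bottom, and drive it by the same coins as $h$. After adding an even integer we obtain a solution $h'$ that stays within $A/8$ of
\[
U_*+p\cdot(x-x_*)-v(p)j+\frac{A|z|^2}{r^2}-\frac A4 .
\]
Then $h\le h'$ on the bottom, and also on the part of the cylinder where $|z|^2\ge\frac34r^2$. Since \eqref{rule} is monotone and local, $h_{n_*}(x_*)\le h'_{n_*}(x_*)<U_*$.
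\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $U=Nu(x/N,n/N)+N^\vep(2+n/N)$. We show by induction on $n$ that $h_n\le U$ for $|x|\le N+2N(N-n)$.

At a point $(x_*,n_*)$, let $U_*$ and $p$ be the value and the spatial gradient of $U$. The gradient of a classical solution is constant along characteristics, so
\[
U\le U_*+p\cdot(x-x_*)-v(p)j+C|z|^2/N-N^{\vep-1}j .
\]
Apply Lemma~\ref{lem:local} with $\vep/3$ in place of $\vep$, and with $r$ defined by $A/(2r^2)=C/N$. Then $r\le N$, $N^{\vep-1}\tau\ge A$, and $h_0\le U-N^\vep\le U-A$. So the hypothesis of the lemma follows from the induction hypothesis. A union bound over polynomially many points gives the upper bound, and \eqref{sym} gives the lower bound.
\end{proof}

\subsection{The height of the droplet}

The walls of the droplet rise at speed $\lambda=v_{q_0}(0)$. The next result says that its center ignores them for a very long time.

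\begin{prop}\label{prop:drop}
Fix $q_0$ and $\vep\in(0,1/7)$. There is $c_0>0$ such that, starting from the droplet of size $m$,
\[
\PP_q\bigl(|h_T(0)-v_q(0)T|>Cm^{1-\vep}\bigr)\to0\qquad(m\to\infty),
\]
uniformly over even $T\in[m,m^{3-7\vep}]$ and $|q-q_0|\le c_0m/T$.
\end{prop}

\begin{proof}
Let $Q=\{|\xi|_\infty\le m\}$. For the upper bound we use only two consequences of Lemma~\ref{lem:conf}, valid on $Q$:
\begin{equation}\label{input}
h_0\le(|\xi_1+\xi_2|-m)_++O(1),\qquad h_n\le\lambda n+m-|\xi_1-\xi_2|+O(1).
\end{equation}
The symmetry \eqref{sym} turns the corresponding lower bounds into \eqref{input} with $1-\lambda$ in place of $\lambda$. So it suffices to prove the upper bound.

\emph{The barrier.} Let $s=\xi_2+b\xi_1$ with $b\in(0,1)$. The slopes $p(t)=t(b\lambda,1-\lambda)$, $|t|\le1$, lie in a compact subset of $\{|p_1|+|p_2|<1\}$. By \eqref{pde}, we can fix $b$ so small that
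\begin{equation}\label{concave}
v(p(t))\le v(0)-ct^2,\qquad|\nabla v(p(t))|\le C|t|
\end{equation}
for $|t|\le1$ and $q$ near $q_0$. Choose $c_0$ so that $|v(0)-\lambda|T\le bm/4$.

Put $M=m^{3\vep}$ and $d=bm/\pi$. Let $\varphi$ be the even convex function with $\varphi(0)=0$ and
\[
\varphi'(s)=\min\Bigl(1,\ \frac Md\tan\frac sd\Bigr)\quad\text{for }0\le s<\frac{bm}2,\qquad\varphi'(s)=1\quad\text{for }s\ge\frac{bm}2 .
\]
With $g=(\varphi'^2+M^2/d^2)^{1/2}$ we have $0\le\varphi''\le g^2/M$ almost everywhere. In particular $1/g$ is $(1/M)$-Lipschitz. Define
\[
U(x,n)=\varphi(s)+\Bigl(v(0)+\frac{M^2}{d^2}\Bigr)n+M .
\]
By \eqref{concave}, $U$ is a strict supersolution: $\partial_nU-v(\nabla U)\ge cg^2$. We show by induction on $n$ that $h_n\le U$ on $Q$ for $n\le T$, with probability tending to one. This suffices, because $M+M^2T/d^2\le Cm^{1-\vep}$.

\emph{Initial and boundary values.} On $Q$,
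\[
|\xi_1+\xi_2|-m\le|s|-bm\le\varphi(s)-bm/2 .
\]
Hence $h_0\le U-M/2$. Since $|\xi_1+\xi_2|+|\xi_1-\xi_2|=2|\xi|_\infty$, the second bound in \eqref{input} gives
\[
h_n\le v(0)n+\varphi(s)-bm/4+2(m-|\xi|_\infty)+O(1).
\]
So $h_n\le U$ holds automatically on the part of $Q$ where $|\xi|_\infty\ge(1-b/8)m$.

\emph{The induction step.} Let $x_*$ be any other face of $Q$. Let $U_*$, $p$ and $g_*$ be the values of $U$, $\nabla U$ and $g$ at $(x_*,n_*)$. Put $\kappa=g_*^2/M$, and define $r$ by $A/r^2=8\kappa$. Since $M/d\le g_*\le2$,
\[
m^\vep\le r\le m^2,\qquad A\le m^\vep,\qquad\kappa\tau\le r^{\nu-\vep}=o(1).
\]
By \eqref{concave}, $|V|\le Cg_*$. The cylinder therefore stays within distance
\[
r+Cg_*\tau=\Bigl(\sqrt{A/(8M)}+C\kappa\tau\Bigr)\frac M{g_*}=o(M/g_*)
\]
of $x_*$. As $M/g_*\le d$, it lies in $Q$, and $\varphi''\le4\kappa$ within this distance. By Taylor's formula, on the cylinder
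\[
U\le U_*+p\cdot(x-x_*)-v(p)j+4\kappa|z|^2+4\kappa|V|^2j^2-cg_*^2j .
\]
Here $4\kappa=A/(2r^2)$, and $4\kappa|V|^2j^2=o(g_*^2j)$ because $\kappa\tau=o(1)$. So the induction hypothesis gives \eqref{hyp}, with $\frac c2g_*^2j$ to spare.

If the bottom is at $j=\tau$, this margin is at least $c'MAr^{-\vep}\ge A$. If it is at time $0$, the margin is at least $M/2\ge A$. Lemma~\ref{lem:local} now gives $h_{n_*}(x_*)\le U_*$, outside an event of probability $\exp(-m^{\vep\nu/3})$. There are only $O(m^5)$ points $(x_*,n_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H=h_T(0)$, and let $q_1=q_0+c_0m/T$. Since $\alpha'>1/3$, Proposition~\ref{prop:drop} applies for small $\vep$. Thus $H=v_q(0)T+o(m)$ in probability, uniformly on $I_T$. The same holds for $\E_qH$, because $|H-\lambda T|\le m+O(1)$ by \eqref{bounds}. The function $q\mapsto v_q(0)$ has positive derivative, so
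\begin{equation}\label{shift}
v_{q_1}(0)T-v_{q_0}(0)T\ge cm .
\end{equation}
By Lemma~\ref{lem:conf}, $H$ depends on at most $Cm^2T$ coins. Restricted to these coins, the laws for $q,q'\in I_T$ satisfy
\begin{equation}\label{chi}
\E_q\Bigl(\frac{d\PP_{q'}}{d\PP_q}\Bigr)^2\le\exp\bigl(C(q'-q)^2m^2T\bigr).
\end{equation}
Note also that $T^\alpha=o(\sqrt T/m)$.

(a) Summing over the relevant coins,
\[
\frac d{dq}\E_qH=\frac{\cov_q(H,\sum\omega)}{q(1-q)}\le Cm\sqrt{T\var_qH}.
\]
Integrate over $I_T$ and use \eqref{shift}. The average of $\sqrt{\var_qH}$ is at least $c\sqrt T/m$.

(b) Divide $I_T$ into $\lceil Cm^2/\sqrt T\rceil$ equal parts. By \eqref{chi}, if $C$ is large, the laws at consecutive division points are within $1/10$ in total variation. By \eqref{shift}, the median of $H$ increases by at least $c\sqrt T/m$ across one of the parts. Let $q$ be its left endpoint and $k$ the median there. The two probabilities are at least $1/2$ and $2/5$.

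(c) For small $c$, the event $\{H\ge\E_{q_0}H+cm\}$ has probability at least $1/2$ under $\PP_{q_1}$. By \eqref{chi} and the Cauchy--Schwarz inequality, its probability under $\PP_{q_0}$ is at least $\frac14\exp(-Cm^4/T)$. The expectation in (c) is therefore at least
\[
\tfrac14\exp\bigl(c^2m^2T^{-2\alpha}-Cm^4/T\bigr)\to\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
Let $O_k$ be the set of $q$ for which $\var_qh_T(0)>T^{1/3-1/k}$ for some even $T\ge k$ and some initial slice. It is open because each such variance is a polynomial in $q$. It is dense by Theorem~\ref{thm:main}(a). By Baire's theorem, $\bigcap_kO_k$ is a dense $G_\delta$ set.

For $q$ in this set, choose such times and slices along a subsequence with $T_{k+1}\ge100T_k$, each slice normalized to vanish at the origin. Only the restriction of the $k$th slice to $B(0,T_k)$ matters. Translate it to $x_k=(10T_k,0)$. The resulting partial function $h$ is $1$-Lipschitz in the sup norm, so $\min_y(h(y)+|x-y|_\infty)$ extends it to a slice.
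\end{proof}

\section{Remarks}\label{sec:rem}

We expect the variance bound to hold for every $q$, and in particular for uniform weights. Our argument bounds the derivative of $\E_qh_T(0)$ from below only on average over $q$. It does not exclude that the derivative is small at a given $q$, and Corollary~\ref{cor:gen} makes no claim about Lebesgue measure.

We have not proved a matching upper bound. Heuristically, the walls change the speed of the plateau by about $m^{-2}$. The plateau should then forget its height after a time of about $m^3$, which suggests that the exponent $1/6$ is optimal for these droplets.

Outside the droplet our slopes lie on the boundary of the Newton polygon, and this is what confines the randomness exactly. It remains open whether power-law fluctuations occur when all slopes are liquid. Toninelli's question also remains open in its original setting, the lozenge dynamics with convex initial data.

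\appendix

\section{Proof of Lemma~\ref{lem:mono}}

Let $Z_D$ be the partition function, with weights $|z_j|$, of the graph underlying $K_D$. Let $Z_D(b,w)$ be the one with $b$ and $w$ removed. By Cramer's rule, $|K_D^{-1}(b,w)|\le Z_D(b,w)/Z_D$. This ratio is a local function of the configuration. We bound its mean by the transfer matrix method, which for dimers goes back to Lieb (\cite{Li}).

Consider a torus made of $2n$ diagonals of $N$ vertices, alternately black and white. By Kasteleyn's formula its local probabilities are combinations of four determinants, with bounded coefficients summing to one (\cite{CKP,KOS}). The entries are Riemann sums for $K^{-1}$. They converge as $n\to\infty$ and then $N\to\infty$, along values of $N$ for which the zeros of $P$ are avoided. Indeed, the integral in the first variable is a bounded, piecewise continuous function of the second. So the torus measures converge to $\pi_p$.

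Describe a black diagonal by its vertices matched forward, and a white diagonal by its vertices matched backward. All these sets have the same size $k$. By the law of large numbers, $k/N$ converges in probability to a number in $(0,1)$. We may therefore restrict to $cN\le k\le(1-c)N$.

Let $M_1$ be the transfer matrix from a black diagonal to the next white one, and $M_2$ the following one. Write $\|\cdot\|_k$ for their norms on sets of size $k$. The matrix $M_1$ is the $k$th exterior power of $a_1+a_2\mathsf S$, where $a_1,a_2$ are two of the edge weights and $\mathsf S$ is the cyclic shift with boundary sign $(-1)^{k-1}$. It is normal, and
\[
\|M_1\|_k=\prod_{j=1}^k\phi\Bigl(\frac{(2j-k-1)\pi}N\Bigr),\qquad\phi(t)=|a_1+a_2e^{it}| .
\]
Its Perron vector $\Omega$ is the modulus of the Vandermonde determinant of the occupied $N$th roots of unity. The matrix $M_2$ has the same form on complements. A set of roots of unity and its complement have Vandermonde determinants of proportional modulus, so $M_2$ has the same Perron vector. Thus the primitive matrix $M_1M_2$ has norm and Perron eigenvalue $\lambda_k=\|M_1\|_k\|M_2\|_k$. As $n\to\infty$, only the values of $k$ that maximize $\lambda_k$ survive.

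Fix such a $k$, read on a diagonal that avoids $D$. Summing over the configurations outside $D$, the mean of $Z_D(b,w)/Z_D$ is at most the ratio of the torus partition functions with and without $b,w$ removed. Removing $b$ deletes an element of the set, and removing $w$ inserts one. Both operators have norm at most one. If the diagonal of $b$ comes first, the limit of the ratio is therefore at most
\[
\Bigl(\frac{\lambda_{k-1}}{\lambda_k}\Bigr)^l\frac{\|M_1\|_{k-1}}{\|M_1\|_k}\le\frac{\|M_1\|_{k-1}}{\|M_1\|_k},
\]
where $l$ is the number of full periods between $b$ and $w$. The arguments of $\phi$ for $k-1$ and $k$ interlace, and $\phi$ is even and decreasing on $[0,\pi]$. So the last ratio is at most $\phi(0)/\phi(\pi k/N)^2\le C$. If $w$ comes first we get $\|M_2\|_{k+1}/\|M_2\|_k$, which is bounded in the same way. \qed

\section{Proof of Lemma~\ref{lem:wave}}\label{app:wave}

Fix an even bump $\chi$ on $\R^2$, equal to $1$ on the unit disc and supported in the disc of radius $2$, whose derivatives of order $j$ are bounded by $C^{j+1}j!^2$. On the dual torus put $m_\sigma(k)=\chi(\ell(k-k_\sigma))$, and write
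\[
1=m_++m_-+m'P .
\]
The zeros of $P$ are simple, so the derivatives of order $j$ of $m'$ are bounded by $(C\ell)^{j+1}j!^2$. Integrate by parts $j$ times and optimize over $j$. The convolution kernel of $m'$ is then at most $C\ell\exp(-c\sqrt{|x|/\ell})$, and that of $m_\sigma$ is at most $C\ell^{-2}\exp(-c\sqrt{|x|/\ell})$.

Extend $u$ by zero, and apply this decomposition first in $b$ and then in $w$. The result of applying $K$ to $u$ is supported near the boundary of the box, at distance about $s/2$ from the points of interest. So the terms containing $m'$ are at most $Mr^Ce^{-cL^{3/2}}\le e^{-L^{4/3}}$. Convolution commutes with $K$, and so each of the remaining four terms is a null kernel up to the same error.

These terms have the stated form, with
\[
u_{\sigma\sigma'}(x,y)=\frac{c}{\ell^{4}}\sum_{b,w}\check\chi\Bigl(\frac{x-b}\ell\Bigr)\check\chi\Bigl(\frac{y-w}\ell\Bigr)e^{-ik_\sigma\cdot b+ik_{\sigma'}\cdot w}u(b,w),
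\]
where $\check\chi$ is the inverse Fourier transform of $\chi$ and $c$ is a normalizing constant. The claims on spectrum and growth follow from the Paley--Wiener theorem. \qed

\end{document}
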